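\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Oo}{\mathcal O}
\newcommand{\op}[1]{\textnormal{\textsf{#1}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{observation}{Observation}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{Dynamic Planar Embeddings from a Single Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Holm and Rotenberg showed how to maintain a plane graph under edge insertions and deletions, vertex cuts and joins, and flips. Their structure tells whether two vertices share a face and, if they do not, finds a flip after which they do, whenever there is one. Every operation takes $\Oo(\log^2 n)$ worst-case time. We give a simpler proof of this theorem. Both queries reduce to a single search: follow the Euler tour of a spanning tree to the first corner that belongs to a given tree path and lies in a face of a given vertex. The search is built from ordinary top trees, used as a black box.
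\end{abstract}

\section{Introduction}

We give a new proof of a theorem of Holm and Rotenberg~\cite{HR17} on maintaining a plane graph while both the graph and its embedding change. A \emph{corner} is the gap between two consecutive edges around a vertex. It belongs to one vertex and one face. A new edge can be drawn between two corners if they lie in the same face or in different components, and two vertices with such corners are \emph{linkable}. When $u$ and $v$ are not linkable, it may help to \emph{flip} a part of the graph that hangs on one or two vertices, that is, to move or mirror it. The theorem says that we can carry out these changes, test linkability, and find a flip that creates it, in $\Oo(\log^2 n)$ worst-case time each.

\subsection{What is simpler}

The hardest task is to find the flip. A useful flip follows a closed curve that separates $u$ from $v$, and it involves one face of $u$ and one face of $v$. The original proof locates one of these faces by distinguishing three positions of a fundamental cycle. It then looks for the other face and the separating vertices, with separate procedures for the two kinds of flip.

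We observe instead that the tree path from $u$ to $v$ has to cross the curve, and that until it does, the only face of $v$ it can touch is the face used by the flip. So we follow the path until it first touches a face of $v$. The same search in the dual graph then finds the corners. The whole query takes two lemmas.

The data structure also has fewer parts. The original uses top trees that respect the embedding, extended with a slim-path invariant, four-way merges, lazy counters and orientation bits. Our top trees are unmodified. Marks are encoded by height differences on edges, so nothing is propagated between clusters lazily, and all updates are composed of one local exchange and one list reversal.

\subsection{Previous work}

Eppstein et al.~\cite{EITTWY} maintained a spanning tree of a dynamic plane graph together with the complementary tree in the dual, and Eppstein~\cite{Epp03} extended this to other surfaces. Italiano, La Poutr\'e and Rauch~\cite{ILR} tested linkability in $\Oo(\log^2 n)$ time under edge insertions and deletions. Holm and Rotenberg~\cite{HR17} added flips and the query that finds a flip. Their structure is a subroutine in fully dynamic planarity testing~\cite{HR20} and in dynamic upward embeddings~\cite{HPR}. We know of no other proof of their theorem.

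We keep the framework of~\cite{HR17}: the two trees share a tour through the corners, and a top tree over one of them defines numbers that vanish at the marked corners, which a top tree over the other one searches. The lunes in Lemma~\ref{lem:corners} are a coarser form of their flip-components. We use none of their lemmas. Replacing a vertex by a path is standard~\cite{EITTWY,ILR}, and our local exchange is the splice of Guibas and Stolfi~\cite{GS}. The stems in Lemma~\ref{lem:mark} play the role of the solid paths of Sleator and Tarjan~\cite{ST}. Storing an answer for each of several possible surroundings, as in Lemma~\ref{lem:search}, is in the spirit of Frederickson's ambivalent data structures~\cite{Fre}.

\subsection{Results}\label{sec:results}

Let $G$ be a plane graph, with loops and parallel edges allowed. Each component is drawn on its own oriented sphere, so every face is an open disc. An isolated vertex has one corner. We write $n$ for the number of vertices plus edges, which is $\Oo(|V|)$ for simple graphs. We support the following operations in $\Oo(\log^2 n)$ worst-case time (Theorem~\ref{thm:main}).

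\begin{description}
\item[insert$(c,c')$, remove$(e)$] Add an edge between two corners that lie in one face or in different components, or delete an edge.
\item[cut$(c,c')$, join$(c,c')$] Split a vertex through two of its corners, or identify two distinct vertices through corners that lie in one face or in different components.
\item[articulation-flip] Take a simple closed curve that meets $G$ only in a vertex $x$, passing through two distinct corners of a face $f$. Detach one side of the curve, and reattach it, mirrored or not, at a corner of $x$ on the other side. Let $g$ be the face of that corner.
\item[separation-flip] Take a simple closed curve that meets $G$ only in two vertices $x\ne y$ and passes through two faces $f\ne g$. Mirror one side of the curve.
\item[linkable$(u,v)$] Decide whether $u$ and $v$ are linkable. If they are in one component, return the list of their common faces, each with the lists of its corners at $u$ and at $v$. The lists can be read in constant time per item.
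\item[one-flip-linkable$(u,v)$] For $u$ and $v$ that are not linkable, return a flip that makes them linkable, or report that there is none.
\end{description}

A flip is specified by its three or four corners, and we call $f$ and $g$ its \emph{faces}.

\subsection{Paper outline}

Section~\ref{sec:maintain} builds the search, which answers \op{linkable}, and maintains it under updates. Section~\ref{sec:oneflip} answers \op{one-flip-linkable} with a constant number of searches and updates.

\section{Maintaining a dynamic embedding}\label{sec:maintain}

Besides balanced search trees, we rely on two standard facts. The first is tree/cotree duality.

\begin{fact}[see~\cite{Tutte}]\label{fact:dual}
A set of edges is a spanning tree of a connected plane graph if and only if the duals of the other edges form a spanning tree of the dual graph.
\end{fact}

We maintain a spanning forest $T$ of $G$, and with it the complementary spanning forest $T^*$ of the dual $G^*$, taken component by component.

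The second fact concerns top trees. To avoid confusion with $G$, we say that an auxiliary tree has \emph{nodes} and \emph{links}. Up to two of its nodes may be \emph{exposed}. A \emph{boundary node} of a subtree is a node of it that is exposed or has a link outside it. A \emph{cluster} is a subtree with at least one link and at most two boundary nodes. If it has two, the path between them is its \emph{path}. A \emph{top tree} is a binary tree of clusters. Its leaves are the single links, its root is the whole tree, and every other cluster than a leaf is the union of two children that share exactly one node.

\begin{fact}[Alstrup et al.~{\cite[Theorem 1]{AHLT}}]\label{fact:top}
Top trees of height $\Oo(\log n)$ can be maintained in linear space for a forest of size $\Oo(n)$, while links are added and removed and the exposed nodes of a tree are changed. Each such operation takes $\Oo(\log n)$ worst-case time, and destroys and creates $\Oo(\log n)$ clusters. All other clusters keep their links and their boundary nodes.
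\end{fact}

\subsection{Corners and the Euler tour}

Every edge of $G$ has two \emph{ends} and two \emph{sides}. An end lies between two consecutive corners of a vertex, and a side lies between two consecutive corners of a face. We regard the corners as nodes, and the ends and sides as links between them. Then each corner has at most four links, and the four links of an edge form a closed walk. The ends at a vertex form a cycle, as do the sides of a face, and we call these cycles \emph{rings}. Passing to the dual keeps the corners and exchanges ends with sides.

\begin{definition}
The \emph{tour} consists of the sides of the edges in $T$ and the ends of the edges not in $T$.
\end{definition}

In each component the tour is the familiar walk around the spanning tree, which runs along tree edges and steps over the other edges. It is a single cycle through all the corners of the component, and it meets the corners of each vertex in ring order. The definition is self-dual, so it also meets the corners of each face in ring order.

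\begin{definition}
Drop one arbitrary link from each ring, leaving a path called a \emph{spine}. The forest $F$ consists of the vertex spines and one side of each edge in $T$. The forest $F^*$ consists of the face spines and one end of each edge not in $T$. These additional sides and ends are \emph{cross links}. In both forests we also give each corner a pendant link to a new leaf, called its \emph{tag}.
\end{definition}

Contracting spines and tags turns $F$ into $T$ and $F^*$ into $T^*$.

We keep every spine, and the tour of every component, as a list in a balanced search tree with split, concatenate and reverse. In $\Oo(\log n)$ time we can then find the dropped link of a ring, and test whether two corners belong to the same vertex, face or component. So a vertex or face can be named by any of its corners.

A corner has two \emph{flanks}, one for each edge that bounds it. A flank consists of an end and a side, exactly one of which is on the tour. We direct the list of each tour so that it leaves every corner through its clockwise flank. \emph{Nothing else that we store depends on the orientation.}

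\subsection{Marking scheme}

We give each edge of $T$ an integer \emph{label} that changes sign when the edge is traversed backwards. Such labels are the differences of a \emph{height} function on the vertices, unique up to a constant in each component. To \emph{mark} a path $P$ of $T$, possibly a single vertex, is to arrange that the height can be taken to be zero on $P$ and positive on the rest of the component.

\begin{lemma}\label{lem:mark}
We can maintain labels so that marking a path, and adding or removing a link of $F$, take $\Oo(\log n)$ time and change $\Oo(\log n)$ labels. Within the same bounds we can find an edge on a given nontrivial path of $T$.
\end{lemma}

\begin{proof}
Maintain a top tree over $F$. Suppose a cluster has boundary nodes $a$ and $b$, and shares $b$ with its sibling. Then $a$ is a boundary node of the parent. If the parent has a second boundary node, its path contains the path from $a$ to $b$. If not, we call the path from $a$ to $b$ a \emph{stem}.

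Each cluster with a path stores the first cross link on it, if any, as seen from either end. This is computed from the children in constant time. Each stem that has a cross link contributes $1$ to the label of its first one, in the direction of the stem. Creating or destroying a cluster thus changes at most one label, and Fact~\ref{fact:top} gives the bounds.

To mark $P$, expose a corner at each end of $P$, or just one corner if $P$ is a single vertex. Let $Q$ be the exposed path in $F$. Its cross links are those of the edges of $P$, so the root provides such an edge. A cluster whose only boundary node is $a$ can be reached from $Q$ only through $a$, so every stem leads away from $Q$. Hence the labels are the differences of
\[
h(z)=\text{the number of stems whose first cross link is on the $T$-path from $P$ to $z$,}
\]
which is zero on $P$.

Let $z$ be a vertex of the component outside $P$, and let $\ell$ be the cross link of the first edge on the $T$-path from $P$ to $z$. Because of the tags, the leaf cluster $\ell$ has two boundary nodes. Going up from it, $\ell$ stays on the path of the current cluster until this path is a stem or we reach the root. As $\ell$ is not on $Q$, it lies on a stem. The way from $Q$ to $\ell$ stays within one spine, so $\ell$ is the first cross link of that stem, and $h(z)\ge1$.
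\end{proof}

We keep two independent copies of this structure, \emph{red} and \emph{blue}. A corner has the heights of its vertex. Along the tour, a height changes by the label at each side of a tree edge, and does not change at an end.

\subsection{Linkable query}

We can now state the search on which everything rests.

\begin{definition}
Let $s$ be a corner together with a direction along the tour. Let $P$ be a path of $T$ and $v$ a vertex, both in the component of $s$. Call the corners at the vertices of $P$ \emph{red}, and the corners at $v$ \emph{blue}. Then $\op{search}(s,P,v)$ returns
\begin{enumerate}[label=(\roman*),noitemsep]
\item the list of faces that have both colours, each with its lists of red and blue corners;
\item the first red corner in such a face on the tour from $s$, if there is one, together with the entry of its face in that list.
\end{enumerate}
\end{definition}

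For the search we maintain a top tree over $F^*$ in which no node is ever exposed. A cluster \emph{holds} the corners whose tags it contains. Its \emph{segments} are the maximal pieces of the tour that consist of held corners.

\begin{lemma}\label{lem:segments}
Every cluster has $\Oo(1)$ segments.
\end{lemma}

\begin{proof}
Call a link \emph{leaving} if exactly one of its two corners is held. A leaving link of $F^*$ is incident to a boundary node, so there are $\Oo(1)$ of these. No closed walk has exactly one leaving link. So if the side dropped from a face ring is leaving, then so is a link of that face's spine, and there are $\Oo(1)$ leaving sides in all. Likewise, if the end of a non-tree edge that is not in $F^*$ is leaving, then so is one of the edge's sides or its cross link. These cases cover all links of the tour.
\end{proof}

\begin{lemma}\label{lem:search}
With linear space, and $\Oo(\log n)$ time for each changed label or link, we can support \op{search} in $\Oo(\log^2 n)$ time. Its lists can be read in constant time per item.
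\end{lemma}

\begin{proof}
We give each cluster a summary that is computed in constant time, directly for a leaf and from the children otherwise. Only a root can hold a whole tour. It stores nothing until a search opens that tour into a path.

\emph{Segments.} For each segment, taken in an arbitrary direction, we store its two extreme corners and its length. For each colour we also store the height of its last corner and its minimum height, both relative to its first corner. A segment of a parent is a concatenation of $\Oo(1)$ segments of its children, which we find by following the tour links at their extreme corners. So these data take constant time to compute.

\emph{Guesses.} A cluster does not know which of its corners have height zero. But on each segment they are either none, or exactly the corners of minimum height. A \emph{guess} therefore selects a set of segments for each colour. Under the guess, a held corner has a colour if its segment is selected for that colour and it attains the minimum height of that colour on the segment. By Lemma~\ref{lem:segments} there are $\Oo(1)$ guesses.

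A guess for a parent induces a guess for each child: select a segment of the child if it is part of a selected segment and attains the minimum of that segment. Every corner then has the same colours in the child as in the parent.

\emph{Faces.} A face is \emph{open} in a cluster if its spine contains a boundary node. Any other face that meets the cluster has its whole spine and all its tags inside, and is \emph{closed}. We record whether the two boundary nodes belong to the same face, that is, whether the cluster's path has no cross link. For each guess we store:
\begin{enumerate}[noitemsep]
\item for each of the at most two open faces, the lists of its held red and blue corners;
\item the list of closed faces that have both colours, each with its two lists;
\item for each red list in (1), and for all the red corners in (2) together, the first and last member on each segment, with their positions on the segment. Those from (2) also point to the entry of their face.
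\end{enumerate}
To compute this for a parent, use the induced guesses of the children. Spines are connected, so the only face that meets both children is the face of their common node. Concatenate its lists of each colour, and concatenate the two lists of closed faces. Add each face that has just become closed, if it has both colours. Each set in (3) is a union of $\Oo(1)$ such sets of the children, so we obtain its extremes by translating and comparing $\Oo(1)$ positions.

A list is a binary tree with the items at its leaves, in which each node points to its leftmost item. Concatenating two nonempty lists creates one node and modifies neither list. To read a list, report the item of the root, and then visit the inner nodes in preorder, reporting at each the item of its right child.

\emph{Changes.} A summary depends only on its cluster and on the tour links and labels between held corners. After a batch of changes we recompute, bottom-up, the new clusters and those that hold a corner of a changed link or label. These are $\Oo(\log n)$ clusters per change.

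\emph{Searching.} Mark $P$ in red and $v$ in blue, and remove the tour link that enters $s$ until the next operation begins. By Lemma~\ref{lem:mark} this makes $\Oo(\log n)$ changes. The root now has one segment, with $s$ as an extreme corner, and all its faces are closed. The guess that selects this segment for both colours gives the true colours. Items (2) and (3) for this guess are the answer.
\end{proof}

If $u$ and $v$ are in one component, $\op{linkable}(u,v)$ is part (i) of $\op{search}(s,u,v)$, for any $s$ in that component. Otherwise every pair of their corners is an answer, and their rings list these corners.

We also maintain all of the above with $G$ and $G^*$ exchanged. In particular, for faces $f$ and $g$, the \emph{dual search} finds the first corner of $f$ on the tour from $s$ whose vertex is incident to $g$, together with a corner of $g$ at that vertex.

\subsection{Updates}

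\begin{lemma}\label{lem:updates}
The operations \op{cut}, \op{join}, \op{insert} and \op{remove}, and mirroring a component, take $\Oo(\log^2 n)$ time.
\end{lemma}

\begin{proof}
To mirror a component, reverse the list of its tour. Creating or discarding a component with at most one edge changes $\Oo(1)$ links. This covers a cut with $c=c'$, which creates an isolated vertex, and a join with an isolated vertex, which discards it.

Any other cut or join exchanges the clockwise flanks of $c$ and $c'$. This moves $\Oo(1)$ links and involves at most two vertex rings and two face rings. We restore their dropped links, make the exchange, and drop one link from each resulting ring. By Fact~\ref{fact:dual}, it remains to keep one of $T$ and $T^*$ a spanning forest.
\begin{itemize}[noitemsep]
\item A join of two components glues two trees of $T$ at a vertex. A cut through two corners of one face splits a component and its tree. In both cases $T$ remains a spanning forest.
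\item A join within a component turns the $T$-path between the two vertices into a cycle. We find an edge of this path beforehand, by Lemma~\ref{lem:mark}, and move it from $T$ to $T^*$.
\item A cut through corners of two different faces is a join within a component of $G^*$, and is treated dually.
\end{itemize}
In total, $\Oo(1)$ links change in $F$, $F^*$ and the tour, and we perform the removals before the additions. The search trees need $\Oo(1)$ splits, concatenations and reversals. By Lemma~\ref{lem:mark}, $\Oo(\log n)$ labels change, and by Lemma~\ref{lem:search} this costs $\Oo(\log^2 n)$ time.

To insert an edge, create it as a component of its own and join its endpoints to the given corners. To remove an edge, cut through the corners on either side of each of its ends, and discard it.
\end{proof}

\subsection{Flip}

An articulation flip is a cut, possibly a mirroring, and a join. For a separation flip, cut $x$ along the curve, which merges $f$ and $g$. Then cut $y$, which splits the component in two. Mirror one part, join the two copies of $x$, and join the two copies of $y$, whose new corners now lie in one face. By Lemma~\ref{lem:updates}, both flips take $\Oo(\log^2 n)$ time.

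\section{One-flip linkable query}\label{sec:oneflip}

Throughout this section $u$ and $v$ are not linkable, so they lie in one component and share no face. A flip \emph{works} if it makes them linkable. A curve \emph{separates} two vertices if they lie strictly on opposite sides of it.

\begin{observation}\label{obs:works}
A flip works if and only if its curve separates $u$ from $v$, one of its faces is incident to $u$, and the other is incident to $v$.
\end{observation}

\begin{proof}
Only the faces $f$ and $g$ of the flip change, so $u$ must be on just one of them and $v$ on just the other. Then $f\ne g$, and neither vertex is on the curve, whose vertices belong to both faces. A separation flip combines the part of $f$ on each side of the curve with the part of $g$ on the other side. An articulation flip combines $g$, which lies on one side, with the part of $f$ on the other side. In both cases $u$ and $v$ end up on one face exactly when they are on opposite sides.
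\end{proof}

\subsection{Finding the faces}

Let $P$ be the $T$-path from $u$ to $v$. Let $s_1$ and $s_2$ be a corner of $u$ with the two directions of the tour. Let $w_i$ be the vertex of the corner returned by $\op{search}(s_i,P,v)$. The \emph{candidates for $v$} are the faces of the corners returned by
\[
\op{search}(s_j,w_i,v),\qquad i,j\in\{1,2\}.
\]
These are at most four faces incident to $v$, and each comes with a corner of $v$. The candidates for $u$ are defined symmetrically.

\begin{lemma}\label{lem:faces}
If some flip works, then one works whose faces are a candidate for $u$ and a candidate for $v$.
\end{lemma}

\begin{proof}
Let $w$ be the first vertex of $P$ that shares a face with $v$. It is an inner vertex of $P$, since $u$ shares no face with $v$, while the neighbour of $v$ on $P$ does. In one direction, the tour from $u$ passes the corners on the left of $P$, in order from $u$ to $v$, before any other corner of $P-u$. In the other direction it does the same on the right. On at least one side, $w$ has a corner in a face of $v$. Hence $w\in\{w_1,w_2\}$.

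The tour from $u$ meets the corners of $w$ in ring order, starting at the edge by which $P$ enters $w$. So if we turn around $w$ from that edge, in either direction, the first face of $v$ that we meet is a candidate.

Now take a working flip with curve $\gamma$. Name its faces $f$ and $g$ so that $u$ is on $f$ and $v$ is on $g$; the curve passes through one or both of them. Let $x$ be the first vertex of $\gamma$ on $P$. Since $x$ is on $g$, the vertex $w$ does not come after $x$. Thus $P$ enters $w$ by an edge on $u$'s side of $\gamma$. A face of $v$ can extend into that side only if $\gamma$ passes through it, and $f$ is not a face of $v$. So $g$ is the only face of $v$ that can.

Suppose that $\gamma$ passes through $g$. If $w\ne x$, all corners of $w$ are on $u$'s side. If $w=x$, then turning in one of the two directions keeps us on $u$'s side until we reach the corner of $g$ that $\gamma$ uses. Either way the first face of $v$ that we meet is $g$, so $g$ is a candidate.

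Suppose that $\gamma$ does not pass through $g$. Then the flip is an articulation flip at $x$. No face of $v$ extends into $u$'s side, so $w=x$, and some candidate for $v$ is incident to $x$. By Observation~\ref{obs:works}, the flip still works with this candidate in place of $g$.

In both cases $\gamma$ and $f$ are unchanged, and the same argument with $u$ and $v$ exchanged deals with $f$.
\end{proof}

\subsection{Finding the corners}

Let $f$ be a face of $u$ and $g$ a face of $v$. Call a vertex \emph{shared} if it is incident to both. Starting at a corner of $u$ in $f$, walk along $f$ in both directions to the first corners $c$ and $c'$ at shared vertices, say $z$ and $z'$. Let $d$ and $d'$ be any corners of $g$ at $z$ and $z'$. Two dual searches find these four corners, or show that no vertex is shared. The \emph{proposal} of $(u,f,g)$ is
\begin{itemize}[noitemsep]
\item the separation flip through $c,d,d',c'$, if $z\ne z'$;
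\item the articulation flip with its curve through $c,c'$ and with target corner $d$, if $z=z'$ and $c\ne c'$.
\end{itemize}
In the remaining cases there is no proposal.

\begin{lemma}\label{lem:corners}
If a flip with faces $f$ and $g$ works, then so does the proposal of $(u,f,g)$ or the proposal of $(v,g,f)$.
\end{lemma}

\begin{proof}
By Observation~\ref{obs:works}, a proposal works as soon as its curve separates $u$ from $v$. By a \emph{loop} we mean the curve of an articulation flip that passes through a shared vertex and through $f$ or $g$. Let $W$ be the walk along $f$ from $c$ through the starting corner to $c'$. If $z=z'$ and $c\ne c'$, the loop through $c$ and $c'$ has $W$ on one side and the rest of the boundary of $f$ on the other.

\emph{Case 1: some loop separates $u$ from $v$.} By symmetry, say that it passes through $f$, and let $x$ be its vertex. Then $g$ lies on $v$'s side, so no shared vertex lies strictly on $u$'s side. The boundary of $f$ on $u$'s side is a walk between two distinct corners of $x$, and it contains $W$. Hence $z=z'=x$ and $c\ne c'$. The loop through $c$ and $c'$ can be drawn within $u$'s side, where it encloses $W$. It therefore separates $u$ from $v$.

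\emph{Case 2: no loop separates $u$ from $v$.} Then the working flip is a separation flip, through shared vertices $x$ and $y$. Fix a centre in each of $f$ and $g$, and draw internally disjoint spokes from it to all corners of its face. The curve of any separation flip with faces $f$ and $g$ can be drawn along four spokes. Replacing one of its corners by another corner of the same vertex and face changes the curve, modulo $2$, by a loop. A path from $u$ to $v$ in general position crosses that loop an even number of times. So whether the curve separates $u$ from $v$ depends only on its two vertices.

For each shared vertex, choose one spoke to it in $f$ and one in $g$. This gives internally disjoint arcs between the two centres, which cut the sphere into \emph{lunes}. The arcs through $x$ and $y$ together separate $u$ from $v$, so $u$ and $v$ lie in different lunes. A walk in $G$ cannot leave a lune before it reaches a shared vertex. Hence $z$ and $z'$ lie on the two arcs that bound the lune of $u$. If $z\ne z'$, the arcs through $z$ and $z'$ thus separate $u$ from $v$, and the proposal works.

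Finally, $z=z'$ is impossible. A shared vertex $t\ne z$ would lie on the boundary of $f$ but not on $W$. Then $c\ne c'$, and the loop through $c$ and $c'$ would separate $u$ from $t$. It does not pass through $g$, which is incident to both $t$ and $v$. So it would separate $u$ from $v$, contrary to the assumption of this case.
\end{proof}

This completes the proof of the theorem of Holm and Rotenberg.

\begin{theorem}\label{thm:main}
There is a deterministic data structure of linear size that maintains a plane graph under \op{insert}, \op{remove}, \op{cut}, \op{join}, articulation flips and separation flips, and answers \op{linkable} and \op{one-flip-linkable}, in $\Oo(\log^2 n)$ worst-case time per operation. The places found by \op{linkable} can be listed in constant time each.
\end{theorem}

\begin{proof}
Section~\ref{sec:maintain} covers the updates and \op{linkable}. For \op{one-flip-linkable}, compute the candidates for $u$ and for $v$, and both proposals for each of the at most $16$ pairs of candidates. Test each proposal by performing it, calling $\op{linkable}(u,v)$, and undoing the changes to memory. By Lemmas~\ref{lem:faces} and~\ref{lem:corners}, one of the proposals works if any flip does. This takes a constant number of searches and updates.
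\end{proof}

\end{document}
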